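\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\hR}{\widehat{\mathcal R}}
\newcommand{\hE}{\widehat E}
\newcommand{\hW}{\widehat W}
\newcommand{\pt}{/\!/}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\done}{\hfill\rule{3mm}{3mm}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Bismut type formulae for covariant derivatives\\
without derivatives of the curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
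\maketitle

\begin{abstract}
We obtain a Bismut type formula, free of derivatives of the curvature, for the
full covariant derivative $\nabla P_t\phi$ of the heat semigroup on $q$-forms
or on any Riemannian vector bundle. It contains the formulae of Elworthy and Li
for $dP_t\phi$ and $d^*P_t\phi$. It holds in local form on every Riemannian
manifold, and globally under a Kato type condition whose weight is optimal.
Under this condition the covariant Riesz transforms are bounded on $L^p$ for
all $1<p<\infty$. For bounded curvature the formula gives a matrix Harnack
estimate with the Euclidean leading term and an error of the right order.
\end{abstract}

\noindent{\bf A.}
Let $M$ be a connected Riemannian manifold of dimension $n$, complete except in
part~C. Let $E\to M$ be a real vector bundle with a metric and a compatible
connection of curvature $F$, and let $V$ be a smooth field of endomorphisms of
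$E$, not necessarily symmetric. Consider
\begin{equation}\label{heat}
\partial_tu=\tfrac12\big(\tr\nabla^2u-Vu\big).
\end{equation}
We identify $TM$ with $T^*M$. The heat equation of the Hodge Laplacian is the
case $E=\wedge^*TM$, $V=\cR$, where $\cR$ is the Weitzenb\"ock curvature. Its
restriction to $q$-forms is written $\cR^q$.

Let $x_s$ be Brownian motion from $x$, with anti-development $B_s$ and parallel
translation $\pt_s$, and write $db_s=\pt_s\,dB_s$. All stochastic integrals are
It\^o integrals. Define $W_s:E_x\to E_{x_s}$ and the semigroup of (\ref{heat}) by
\begin{equation}\label{W}
\frac{DW_s}{ds}=-\frac12V^*W_s,\quad W_0=1,\qquad
P_t\phi(x)=\E\,W_t^*\phi(x_t).
\end{equation}
The minimal heat semigroup on functions is $P^0_t$, with kernel $p_t$. Put
$\gamma(v)=\iota_v-v\wedge$. For forms on a compact manifold, the formulae of
Elworthy and Li \cite{EL98}, which extend that of Bismut \cite{Bismut}, can be
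written together as
\begin{equation}\label{EL}
\la(d+d^*)P_t\phi(x),\zeta\ra=\frac1t\,\E\Big\la\phi(x_t),
W_t\int_0^tW_s^{-1}\gamma(db_s)W_s\zeta\Big\ra .
\end{equation}

To reach all of $\nabla P_t\phi$, regard $E$ as the degree zero part of
$\hE=\wedge^*TM\otimes E$, with orthogonal projection $\pi:\hE\to E$. Let
$\gamma(v)$ and $c(v)=\gamma(v)^*=-\gamma(v)$ act on the first factor. The
twisted Dirac operator $D=\sum_ic(e_i)\nabla_{e_i}$ equals $\nabla$ on sections
of $E$, and
\[
D^2=-\tr\nabla^2+\hR,\qquad \hR=\sum_{i<j}c(e_i)c(e_j)R^{\hE}(e_i,e_j),
\]
where $R^{\hE}$ is the curvature of $\hE$ and $(e_i)$ is orthonormal. Thus $\hR$
is symmetric, and linear in $F$ and the Riemann tensor $\Rm$. Set
$\rho=\max(|\hR|,|V|)$, using operator norms. Define
$\hW_s:\hE_x\to\hE_{x_s}$ by (\ref{W}) with $\hR$ in place of $V$, and put
\[
Z_s=\frac1s\int_0^s\hW_r^{-1}\gamma(db_r)\hW_r,\qquad
G_s=W_s^{-1}\pi\hW_s .
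\]
The process $G$ has $C^1$ paths, with
$\dot G_s=\frac12W_s^{-1}(V^*\pi-\pi\hR)\hW_s$.

\begin{theorem}\label{main}
Suppose that $\rho$ is bounded. If $\phi$ is a bounded measurable section of $E$
and $\xi\in\hE_x$, in particular if $\xi\in T_xM\otimes E_x$, then
\begin{equation}\label{formula}
\la\nabla P_t\phi(x),\xi\ra=\E\la\phi(x_t),J_t\xi\ra,\qquad
J_t=W_t\Big(G_tZ_t-\int_0^t\dot G_sZ_s\,ds\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{bounds}
Suppose $\rho\le K$, and let $\xi\in T_xM\otimes E_x$ be a unit vector. The
kernel $p^E_t$ of $P_t$ satisfies
$(\nabla_xp_t^E(x,y))^*\xi=p_t(x,y)\,\E\{J_t\xi\mid x_t=y\}$ for almost all
$y$. For $2\le p<\infty$,
\begin{equation}\label{error}
\big\|\pt_t^{-1}J_t\xi-t^{-1}\iota_{B_t}\xi\big\|_{L^p}
\le4K\sqrt{(p-1)nt}\;e^{3Kt/2}.
\end{equation}
Moreover
\begin{equation}\label{grad}
|\nabla P_t\phi|\le\min\Big\{\frac1{\sqrt t}+4K\sqrt{nt}\,e^{3Kt/2},\
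19e^{Kt/2}\Big(\frac1{\sqrt t}+n^{1/4}\sqrt K\Big)\Big\}
\big(P^0_t|\phi|^2\big)^{1/2}.
\end{equation}
\end{corollary}

No derivative of $\Rm$, $F$ or $V$ enters $J_t$. Such derivatives do enter the
formulae for $\nabla P_t\phi$ of Norris \cite{Norris} and Driver--Thalmaier
\cite{DT}, and the later versions in \cite{BDG,CTW}. For forms on manifolds of
bounded curvature, Han and Wang \cite{HW} recently estimated $\nabla_xp^E_t$
without them. They use harmonic coordinates, which give neither a formula nor
explicit constants. Parts B, C and D below treat higher derivatives, arbitrary
manifolds and unbounded curvature. Part E applies (\ref{error}) to Harnack
estimates, and part F concerns sharpness.

The proof combines two known devices. Formula (\ref{dirac}) below is the
analogue of (\ref{EL}) for $D$, proved by the martingale method of \cite{DT}.
Variation of constants was used to avoid differentiating a scalar potential in
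\cite{EL94,LT}. The point here is that on $E$ the operator $D^2$, which commutes
with $D$, differs from $-\tr\nabla^2+V$ only by a term of order zero.

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
Put $S_t\psi(x)=\E\,\hW_t^*\psi(x_t)$. We use three standard facts. First, for
bounded measurable data, $P_t\phi$ and $S_t\psi$ are smooth for $t>0$ and solve
(\ref{heat}) and $\partial_tu=-\frac12D^2u$ respectively. Second, by interior
regularity, solutions which converge boundedly on an open subset of space-time
converge there with all derivatives. Third, $D$ and $D^2$ are essentially
self-adjoint on $C_c^\infty$ \cite{Chernoff}, and $S_t=e^{-tD^2/2}$ there by the
Feynman--Kac formula \cite{Guneysu}. Hence $DS_t\psi=S_tD\psi$ for
$\psi\in C_c^\infty$.

For such $\psi$ and $0\le r\le s$, the Markov property shows that
\[
N_r=\hW_r^*S_{s-r}\psi(x_r)\quad\hbox{and}\quad
N'_r=\hW_r^*DS_{s-r}\psi(x_r)
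\]
are square integrable martingales. By It\^o's formula
$dN_r=\hW_r^*\nabla_{db_r}S_{s-r}\psi$. So for $0<\sigma\le s$,
\[
\sigma\,\E\la N_s,Z_\sigma\xi\ra
=\E\int_0^\sigma\sum_i\la\nabla_{e_i}S_{s-r}\psi,\gamma(e_i)\hW_r\xi\ra\,dr
=\int_0^\sigma\E\la N'_r,\xi\ra\,dr=\sigma\la N'_0,\xi\ra .
\]
That is,
\begin{equation}\label{dirac}
\la DS_s\psi(x),\xi\ra=\E\la\psi(x_s),\hW_sZ_\sigma\xi\ra,\qquad0<\sigma\le s.
\end{equation}
Bounded almost everywhere approximation extends this to bounded measurable
$\psi$. In particular $\|DS_s\psi\|_\infty=O(s^{-1/2})\|\psi\|_\infty$ for
$s\le t$.

Let $g_s=\frac12(V-\hR)P_{t-s}\phi$, a section of $\hE$. The expression for
$\dot G_s$ and the Markov property give
\begin{equation}\label{markov}
\hW_s^*g_s(x_s)=\dot G_s^*W_s^*P_{t-s}\phi(x_s)
=\dot G_s^*\,\E\{W_t^*\phi(x_t)\mid\mathcal F_s\}.
\end{equation}
Apply the adjoint of $\pi\hW_t-W_t\pi=\int_0^tW_t\dot G_s\,ds$ to $\phi(x_t)$
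and take expectations. By (\ref{markov}),
\begin{equation}\label{duhamel}
P_t\phi=S_t\phi-\int_0^tS_sg_s\,ds .
\end{equation}
Since $s^{-1/2}$ is integrable at $0$, we may apply $D$ under the integral. The
left side becomes $\nabla P_t\phi$. By (\ref{dirac}) with $\sigma=s$, and by
(\ref{markov}),
\[
\la DS_t\phi,\xi\ra=\E\la\phi(x_t),W_tG_tZ_t\xi\ra,\qquad
\la DS_sg_s,\xi\ra=\E\la\phi(x_t),W_t\dot G_sZ_s\xi\ra .
\]
This proves (\ref{formula}).\done

\noindent{\bf Proof of Corollary \ref{bounds}.}
The kernel formula follows by conditioning on $x_t$. It\^o's formula for the
$p$-th power of the norm gives the usual inequality
\begin{equation}\label{moment}
\Big\|\int_0^s\alpha_r\,dB_r\Big\|_{L^p}^2\le
(p-1)\int_0^s\big\||\alpha_r|_{HS}\big\|_{L^p}^2\,dr .
\end{equation}
Trivialise the bundles along the path by $\pt_s$. Then
$|\hW_s^{\pm1}-1|\le e^{Ks/2}-1$ and $|W_t\dot G_s|\le Ke^{Kt/2}$, and each
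$\gamma(e_i)$ is an isometry. With $\theta_s=\sqrt{(p-1)n/s}$ we get
\[
\|Z_s\xi\|_{L^p}\le\theta_se^{Ks},\qquad
\|Z_t\xi-t^{-1}\gamma(B_t)\xi\|_{L^p}\le\theta_t(e^{Kt}-1).
\]
Now
\[
J_t\xi-t^{-1}\iota_{B_t}\xi=\pi(\hW_t-1)Z_t\xi
+\pi\big(Z_t-t^{-1}\gamma(B_t)\big)\xi-\int_0^tW_t\dot G_sZ_s\xi\,ds .
\]
Its norm is at most $\theta_t(e^{3Kt/2}-1+2Kte^{3Kt/2})$, which gives
(\ref{error}). As $\E|\iota_{B_t}\xi|^2=t$, the first bound in (\ref{grad})
follows. For the second, apply the first at time $s=\min(t,1/(K\sqrt n))$ to
$P_{t-s}\phi$, and use $|P_{t-s}\phi|^2\le e^{Kt}P^0_{t-s}|\phi|^2$ and
$1+4e^{3/2}<19$.\done

Formula (\ref{formula}) contains (\ref{EL}), path by path. Take $E=\wedge^*TM$
and $V=\cR$. Define $m:\hE\to E$ by
$m(e_{i_1}\wedge\dots\wedge e_{i_k}\otimes\beta)=c(e_{i_1})\cdots c(e_{i_k})\beta$
for distinct indices. This map is parallel and commutes with each $c(v)$, and
$\pi m^*=1$. Therefore $mD=(d+d^*)m$ and $m\hR=\cR m$, so that
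$\hW_sm^*=m^*W_s$ and $G_sm^*=1$. For $\xi=m^*\zeta$ the vector $Z_s\xi$ lies in
the range of $m^*$. The $ds$ integral in (\ref{formula}) vanishes, and what is
left is (\ref{EL}).

For $q$-forms, $1\le q\le n-1$, the bound (\ref{grad}) needs only $n$, $t$ and
bounds on $\cR^q,\cR^{q\pm1}$, the same curvatures as are used in \cite{EL98}
for $d$ and $d^*$. Indeed
$f(I):=\la\cR e_I,e_I\ra=\sum_{i\in I,\,j\notin I}\sec(e_i,e_j)$, so for
$|I|=q-1$ and distinct $i,j\notin I$,
\[
2\sec(e_i,e_j)=f(I\cup\{i\})+f(I\cup\{j\})-f(I)-f(I\cup\{i,j\}).
\]
For any $E$ and any unit $e\in E$ we have
$\hR e=\sum_{i<j}e_i\wedge e_j\otimes F(e_i,e_j)e$ and
$\la\hR(\alpha\otimes e),\alpha\otimes e\ra=\la\cR\alpha,\alpha\ra$. Thus
$|\Ric|\le\rho$, and $\rho$ is comparable to $|\Rm|+|F|+|V|$ with constants
depending only on $n$. From now on $C$ denotes constants depending only on $n$.

\bigskip\noindent{\bf B.} \underline{Formulae for $\nabla^kP_t\phi$.}
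The Hessian formulae of \cite{APT,CCT} contain $\nabla\Ric$. Theorem
\ref{main} removes it.

\begin{corollary}
Suppose $\Rm$ is bounded, and form $J$ with $E=TM$, $V=\Ric$. For a bounded
measurable function $f$,
\[
\Hess P^0_tf(v,w)=\frac2{t^2}\,\E\Big[f(x_t)\int_0^ts\,\la J_s(v\otimes w),db_s\ra\Big].
\]
\end{corollary}

\noindent{\bf Proof.}
Since $dP^0_tf=P_s\,dP^0_{t-s}f$, the left side equals
$\E\la dP^0_{t-s}f(x_s),J_s(v\otimes w)\ra$ for each $s\in(0,t)$. Integrate
against $2s\,ds/t^2$, and use
$f(x_t)=P_t^0f(x)+\int_0^t\la dP^0_{t-s}f,db_s\ra$ and the It\^o isometry.\done

One derivative is saved at every order. Let $M$ be compact and
$E_j=\bigoplus_{i\le j}TM^{\otimes i}\otimes E$. The Ricci identity gives
\[
\nabla_v\tr\nabla^2u-(\tr\nabla^2\nabla u)(v)=-\nabla_{\Ric v}u
+\sum_i\big(2F(v,e_i)\nabla_{e_i}u+(\nabla_{e_i}F)(v,e_i)u\big).
\]
By induction, if $u$ solves (\ref{heat}) then $(u,\nabla u,\dots,\nabla^ju)$
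solves (\ref{heat}) on $E_j$, with a potential $V_j$ linear in the derivatives
of $\Rm,F,V$ of order at most $j$. Write an element of $E_{j+1}$ as
$(\xi',\xi'')$, with $\xi'\in E_j$ and
$\xi''\in TM^{\otimes(j+1)}\otimes E\subset TM\otimes E_j$. For $j<k$ put
$\Gamma^j(\xi',\xi'')=W\xi'+J\xi''$, where $W$ and $J$ are formed from
$(E_j,V_j)$ along the path over $[t-(j+1)t/k,\,t-jt/k]$. Applying (\ref{W}),
(\ref{formula}) and the Markov property on these $k$ intervals in turn, we obtain:

\begin{corollary}\label{higher}
For compact $M$, bounded measurable $\phi$ and $\xi\in T_xM^{\otimes k}\otimes E_x$,
\[
\la\nabla^kP_t\phi(x),\xi\ra=\E\la\phi(x_t),\Gamma^0\Gamma^1\cdots\Gamma^{k-1}\xi\ra .
\]
The right side involves at most $k-1$ derivatives of $\Rm$, $F$ and $V$.
\end{corollary}

\bigskip\noindent{\bf C.} \underline{A formula on arbitrary manifolds.}
In this part nothing is assumed about completeness or curvature. We adapt the
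localisation of \cite{TW,DT}. Let $x\in U'\Subset U\Subset M$ be domains with
smooth nonempty boundary and exit times $\tau'\le\tau$. Take a bounded adapted
real process $\ell$ with absolutely continuous paths such that $\ell_0=1$,
$\ell_r=0$ for $r\ge\tau'$, and $\E\int_0^t\dot\ell_r^2\,dr<\infty$. Such
processes are constructed in \cite{TW}. Put
\[
Z^\ell_s=-\int_0^s\frac{\partial}{\partial r}\Big[\Big(1-\frac rs\Big)\ell_r\Big]
\hW_r^{-1}\gamma(db_r)\hW_r .
\]

\begin{theorem}
Let $u$ be a smooth solution of {\rm(\ref{heat})} on $[0,t]\times\overline U$, and
let $\sigma=t\wedge\tau$. Then
\[
\la\nabla u(t,x),\xi\ra=\E\Big\la u(t-\sigma,x_\sigma),\,
W_\sigma\Big(G_\sigma Z^\ell_t-\int_0^\sigma\dot G_sZ_s^\ell\,ds\Big)\xi\Big\ra .
\]
\end{theorem}

\noindent{\bf Proof.}
Suppose $h$ is smooth on $[0,s]\times U$ and $\partial_rh=\frac12D^2h$. Then
$\hW_r^*h_r(x_r)$ and $\hW_r^*Dh_r(x_r)$, stopped at $s'=s\wedge\tau'$, are
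bounded martingales. The process $k_r=(1-r/s)\ell_r$ has $k_0=1$ and $k_{s'}=0$.
Integration by parts, followed by the covariation computed for (\ref{dirac}), gives
\begin{equation}\label{loc}
\la Dh_0(x),\xi\ra=-\E\int_0^{s'}\dot k_r\la\hW_r^*Dh_r(x_r),\xi\ra\,dr
=\E\la\hW_{s'}^*h_{s'}(x_{s'}),Z^\ell_s\xi\ra .
\end{equation}
Note that $Z_s^\ell$ is $\mathcal F_{s'}$-measurable and
$\|Z_s^\ell\|_{L^2}=O(s^{-1/2})$.

Let $S^U$ be the Dirichlet semigroup of $-\frac12D^2$ on $U$. Put
$g_s=\frac12(V-\hR)u(t-s,\cdot)$ and $N_s=W_s^*u(t-s,x_s)$. The latter is a
bounded martingale up to $\sigma$. For $h_r=S^U_{s-r}g_s$, formula (\ref{loc})
and the strong Markov property give
\[
\la DS^U_sg_s(x),\xi\ra=\E\,1_{\{s<\tau\}}\la\hW_s^*g_s(x_s),Z_s^\ell\xi\ra
=\E\,1_{\{s<\tau\}}\la N_\sigma,\dot G_sZ_s^\ell\xi\ra .
\]
Next, $(\partial_r-\frac12D^2)u(t-r,\cdot)=g_r$. So
$h_r=u(t-r,\cdot)+\int_r^tS^U_{s-r}g_s\,ds$ also solves
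$\partial_rh=\frac12D^2h$. It is smooth on $[0,t]\times U$, continuous on the
closure, and equal to $u(t-r,\cdot)$ on $\partial U$ and at $r=t$. By (\ref{loc})
and optional stopping,
$\la Dh_0(x),\xi\ra=\E\la N_\sigma,G_\sigma Z_t^\ell\xi\ra$. Subtract the
integral over $s\in[0,t]$ of the previous identity.\done

\bigskip\noindent{\bf D.} \underline{Unbounded curvature.}
Let $M$ be complete again, and set
\[
\kappa(t)=\sup_{x\in M}\int_0^ts^{-1/2}P^0_s\rho(x)\,ds .
\]
This function is increasing and subadditive, so it is finite for all $t>0$ or
for none. It is finite, for example, if $s^{n/2}p_s$ is bounded for $s\le1$ and
$\rho\in L^r+L^\infty$ for some $r>n$.

\begin{theorem}\label{kato}
Suppose $\kappa$ is finite. Then {\rm(\ref{formula})} holds with
$Z_{t/2},Z_{s/2}$ in place of $Z_t,Z_s$, and
\[
\|\nabla P_t\phi\|_\infty\le Ct^{-1/2}e^{Ct\kappa(t)^2}\|\phi\|_\infty,\qquad t>0 .
\]
\end{theorem}

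\noindent{\bf Proof.}
Write $v_s(y)=\vol B(y,\sqrt s)$ and $d=d(x,y)$. We use the following known
result. There are $\delta>0$ and $C_1\ge1$, depending only on $n$, such that if
$\sup_x\int_0^TP_s^0|\Ric|\,ds\le\delta$, then $M$ is stochastically complete
and, for $s\le T$,
\begin{equation}\label{gauss}
v_s\le C_1v_{s/2},\qquad
C_1^{-1}e^{-C_1d^2/s}\le v_s(y)\,p_s(x,y)\le C_1e^{-d^2/(C_1s)} .
\end{equation}
Indeed, by \cite[Theorem A]{CMT} the metric and measure are uniformly comparable
to those of a weighted manifold satisfying a curvature-dimension condition
$CD(-C/T,C)$. This gives volume doubling and the Poincar\'e inequality up to
scale $\sqrt T$, and these imply the assertion \cite[Chapter 5]{SC}.

Put $a=2C_1^2$ and $\varepsilon=\min(\delta/(a+1),1/16)$, and choose $t_0>0$ with
$\sqrt{t_0}\,\kappa(t_0)\le\varepsilon$. Then
$\sup_x\int_0^{t_0}P^0_s\rho\,ds\le\varepsilon$, so (\ref{gauss}) holds with
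$T=at_0$. Let $\Lambda_s=\int_0^s\rho(x_r)\,dr$, so that
$|W_s^{\pm1}|,|\hW_s^{\pm1}|\le e^{\Lambda_s/2}$. By Khas'minskii's lemma
$\E e^{8\Lambda_{t_0}}\le2$. The same lemma on shorter intervals shows that all
exponential moments of each $\Lambda_t$ are bounded in $x$. The proofs of
(\ref{dirac}), (\ref{markov}) and (\ref{duhamel}) therefore remain valid.

We claim that for $s\le t_0$, $|\xi|=1$ and measurable $f\ge0$,
\begin{equation}\label{key}
\E\big[e^{\Lambda_s/2}(1+\sqrt s\,|Z_{s/2}\xi|)f(x_s)\big]\le CP^0_{as}f(x).
\end{equation}
Write the weight as $X_1X_2$, with $X_2=e^{(\Lambda_s-\Lambda_{s/2})/2}$. Then
$X_1$ is $\mathcal F_{s/2}$-measurable, and $\E X_1^4\le C$ by (\ref{moment})
with $p=8$. Let $\E^{x,y}$ be the Brownian bridge measure of total mass
$p_s(x,y)$. We have
\[
\E^{x,y}X_1^4=\E\big[X_1^4\,p_{s/2}(x_{s/2},y)\big]\le C/v_s(y),
\]
and by time reversal $\E^{x,y}X_2^4\le C/v_s(x)$. H\"older's inequality,
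(\ref{gauss}) and the symmetry of $p_s$ give
\[
\E^{x,y}X_1X_2\le\frac{C\,p_s(x,y)^{1/2}}{(v_s(x)v_s(y))^{1/4}}
\le\frac{C\,e^{-d^2/(2C_1s)}}{(v_s(x)v_s(y))^{1/2}}\le Cp_{as}(x,y).
\]
This proves (\ref{key}). With (\ref{dirac}) and the semigroup property it shows
that, for all $s>0$, each of $|P_s\psi|$, $|S_s\psi|$ and $\sqrt s\,|DS_s\psi|$
is at most $Ce^{Cs/t_0}P^0_{as}|\psi|$.

To differentiate (\ref{duhamel}), take $\chi_j\in C_c^\infty$ with
$0\le\chi_j\uparrow1$ and $\chi_1=1$ near $x$. The section $\chi_jg_s$ is
bounded, so its contribution is treated as before, now with $\sigma=s/2$. The
remainder $\int_0^tS_s((1-\chi_j)g_s)\,ds$ solves $\partial_tu=-\frac12D^2u$
near $x$ and tends to $0$ boundedly. Hence its derivative at $x$ tends to $0$.
Dominated convergence and Fubini's theorem now give the formula, provided that
\[
\E\int_0^t\rho(x_s)e^{\Lambda_s/2}|Z_{s/2}\xi|\,ds<\infty;
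\]
here we use that $\E\{|W_tW_s^{-1}|\mid\mathcal F_s\}$ is bounded. The part
$s\le t_0$ is finite by (\ref{key}). The rest is finite because $e^{\Lambda_t}$
and $\sup_{t_0\le s\le t}|Z_{s/2}|$ have all moments. The same limit gives
\begin{equation}\label{diff}
|\nabla P_t\phi-DS_t\phi|\le Ce^{Ct/t_0}\int_0^ts^{-1/2}
P^0_{as}\big(\rho\,P^0_{a(t-s)}|\phi|\big)\,ds .
\end{equation}
So $\|\nabla P_t\phi\|_\infty\le Ce^{Ct/t_0}(t^{-1/2}+\kappa(t))\|\phi\|_\infty$.
Finally take $t_0=\min(t,\varepsilon^2/\kappa(t)^2)$.\done

Baumgarth, Devyver and G\"uneysu \cite{BDG} conjectured that covariant Riesz
transforms on forms are bounded on every $L^p$, $1<p<\infty$, when $\Rm$ and
$\nabla\Rm$ are bounded. Cheng, Thalmaier and Wang \cite{CTW} proved this, under
a lower Ricci bound and Kato conditions on the curvature and its derivative. Han
and Wang \cite{HW} proved it for bounded $\Rm$. Neither a pointwise bound nor a
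derivative is needed.

\begin{corollary}
Suppose $\kappa$ is finite and $V$ is symmetric. For all large $\sigma$ the
operator $\nabla(\nabla^*\nabla+V+\sigma)^{-1/2}$ is bounded on $L^p$ for every
$1<p<\infty$.
\end{corollary}

\noindent{\bf Proof.}
Call this operator $T_V$, and put $T=D(D^2+\sigma)^{-1/2}$. Integrate
(\ref{diff}) against $(2\pi t)^{-1/2}e^{-\sigma t/2}dt$, using
$t^{-1/2}\le(t-s)^{-1/2}$. For large $\sigma$ and $\phi\in C^\infty_c(E)$ this gives
\[
|T_V\phi-T\phi|\le C\,I(\rho\,I|\phi|),\qquad
I=\int_0^\infty s^{-1/2}e^{-s}P^0_{as}\,ds .
\]
The operator $I\rho I$ has a symmetric nonnegative kernel, and is bounded on
$L^\infty$ because $\kappa$ grows at most linearly. So $T_V-T|_E$ is bounded on
every $L^p$. The same holds with $V=0$, and hence for $T_V-T_0$.

We show below that $T_0$ is bounded for $1<p\le2$. Then so is $T_V$. This
conclusion applies to $(\hE,\hR)$ in place of $(E,V)$, since the corresponding
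$\rho$ is at most $C\rho$. As $|D\psi|\le\sqrt n\,|\nabla\psi|$, it follows that
$T$ is bounded for $1<p\le2$. But $T$ is self-adjoint, so it is bounded for all
$1<p<\infty$, and therefore so is $T_V$.

For $T_0$ we repeat, for sections, the obstacle argument of
\cite{OSS,CJLL,Ouhabaz}. Let $\mathcal A=(\nabla^*\nabla+\sigma)^{1/2}$, so that
$\|\nabla w\|_2\le\|\mathcal Aw\|_2$. The map $b_\eta(w)=w/\max(|w|,\eta)$ is the
gradient of $j_\eta(|w|)$, with $j_\eta$ convex, increasing and zero at $0$. By
(\ref{W}) and subordination, $e^{-t\mathcal A}$ is dominated by a symmetric
sub-Markov operator, so it decreases $\int j_\eta(|w|)$. Hence
$\la\mathcal Aw,b_\eta(w)\ra_{L^2}\ge0$ on the domain of $\mathcal A$.

Given $\phi\in L^1\cap L^2$ and $\lambda>0$, convex minimisation yields $w_\eta$
with $\mathcal Aw_\eta+\mu_\eta=\phi$, where $\mu_\eta=\lambda b_\eta(w_\eta)$.
Pair this with $b_{\eta'}(w_\eta)$ and let $\eta'\to0$ to get
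$\|\mu_\eta\|_1\le\|\phi\|_1$. Thus $\|\mu_\eta\|_2^2\le\lambda\|\phi\|_1$ and
$\vol\{|w_\eta|>\eta\}\le\|\phi\|_1/\lambda$. Along a sequence $\eta\to0$ we have
$\mu_\eta\to\mu$ weakly in $L^2$, and $w_\eta\to w$ weakly in $W^{1,2}$ and, by
Rellich's theorem, almost everywhere. Then $T_0\phi=\nabla w+T_0\mu$, and
$\nabla w=0$ almost everywhere on $\{w=0\}$. So
\[
\vol\{|T_0\phi|>\lambda\}\le\vol\{w\ne0\}+\lambda^{-2}\|\mu\|_2^2
\le2\|\phi\|_1/\lambda .
\]
Interpolation with $L^2$ completes the proof.\done

\bigskip\noindent{\bf E.} \underline{Lower bounds for $\Hess\log u$.}
For positive solutions of the heat equation on a compact manifold, with
$t^{n/2}u\le B$, Hamilton \cite{Hamilton} bounded $\Hess\log u+g/t$ below by a
negative multiple of $(1+\log(B/t^{n/2}u))g$. His constants depend on
$\nabla\Ric$, as do those of the refinement by Li and Zhang \cite{LZ}. Qin and
Zhang \cite{QZ} dispensed with $\nabla\Ric$. They obtained
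$t\Hess\log u\ge-\gamma_0g$ on bounded time intervals, with $\gamma_0$ depending
on the dimension, the curvature bound, the diameter and a lower bound on the
volume of unit balls. From (\ref{error}) we recover the exact leading term,
without compactness or a volume bound.

\begin{theorem}\label{harnack}
Suppose $|\sec|\le K$ and $0<Kt\le1$. Let $u>0$ solve
$\partial_ru=\frac12\Delta u$ on $(0,t]\times M$, with
$u(r,\cdot)\le A(t/r)^{n/2}$. Put $L=1+\log(A/u(t,x))$. Then
\[
t\Hess\log u(t,x)\ge-\sqrt{1+CKtL}\;g .
\]
In particular
\begin{equation}\label{hk}
t\Hess_x\log p_t(x,y)\ge-\sqrt{1+CK\big(t+d(x,y)^2\big)}\;g .
\end{equation}
If $M$ is compact, {\rm(\ref{hk})} holds for every positive solution, with the
diameter in place of $d(x,y)$.
\end{theorem}

Both terms in (\ref{hk}) have the right order. On hyperbolic $3$-space of
curvature $-K$ the left side is $-(1+Kt/3)g$ at $x=y$, and as $t\to0$ its least
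eigenvalue tends to $-\sqrt Kd\coth(\sqrt Kd)$.

\medskip\noindent{\bf Proof.}
For $s<t$ put $R_s=u(t-s,x_s)/u(t,x)$ and $m_s=\pt_s^{-1}\nabla\log u(t-s,x_s)$.
Then $dR_s=R_s\la m_s,dB_s\ra$, and $R_s$ and $R_sm_s$ are bounded on compact
subintervals of $[0,t)$. Write $\Q X=\E[R_sX]$ for $\mathcal F_s$-measurable
$X$, and
\[
h_s=\Q|m_s|^2,\qquad H_s=\Q\log R_s=\frac12\int_0^sh_r\,dr .
\]
By hypothesis $1+H_s\le L_s:=L+\frac n2\log\frac t{t-s}$. For $r\le t$ we have
$|\nabla P^0_rf|\le CP^0_r|\nabla f|$, and so
$|\nabla P^0_rf|^2/P^0_rf\le CP^0_r(|\nabla f|^2/f)$. Thus $h_r\le Ch_s$ for
$r\le s$. Integrating over $[0,s]$ and over $[s,(s+t)/2]$ gives
\begin{equation}\label{fisher}
s|m_0|^2\le CH_s,\qquad h_s\le CL_s/(t-s).
\end{equation}

Fix a unit vector $v\in T_xM$. Let $\lambda=\Hess\log u(v,v)$ at $(t,x)$, and put
$\beta_s=\la B_s,v\ra$, $\mu_s=\la m_s,v\ra$. With $E=TM$ and $V=\Ric$ we have
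$du(t,\cdot)=P_s\,du(t-s,\cdot)$. By (\ref{W}) this gives
$\mu_0=\Q\la m_s,\pt_s^{-1}W_sv\ra$. As $\Q\beta_s=\int_0^s\Q\mu_r\,dr$, we get
\begin{equation}\label{first}
s\,|\Q\mu_s-\mu_0|+|\Q\beta_s-s\mu_0|\le CKs^2\sqrt{h_s}.
\end{equation}
Let $Y_s=\pt_s^{-1}J_s(v\otimes v)-s^{-1}\beta_sv$. Theorem \ref{main} gives
\begin{equation}\label{second}
\lambda+\mu_0^2=s^{-1}\Q[\beta_s\mu_s]+\Q\la m_s,Y_s\ra .
\end{equation}
The moment bounds (\ref{error}) imply $\E\exp(|Y_s|^2/(CK^2s))\le2$. The entropy
inequality $\Q X\le H_s+\log\E e^X$ then yields $\Q|Y_s|^2\le CK^2s(1+H_s)$.
Combining this with (\ref{fisher})--(\ref{second}),
\begin{align*}
\Q[(\beta_s-s\mu_0)(\mu_s-\mu_0)]
&=\Q[\beta_s\mu_s]-s\mu_0^2-\mu_0(\Q\beta_s-s\mu_0)-s\mu_0(\Q\mu_s-\mu_0)\\
&\le s\lambda+CKs^{3/2}\sqrt{h_s(1+H_s)} .
\end{align*}
By It\^o's formula,
$\frac d{ds}\Q(\beta_s-s\mu_0)^2=1+2\Q[(\beta_s-s\mu_0)(\mu_s-\mu_0)]$. Hence for
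$\sigma<t$,
\[
0\le\Q(\beta_\sigma-\sigma\mu_0)^2\le\sigma+\lambda\sigma^2
+CK\int_0^\sigma s^{3/2}\sqrt{h_s(1+H_s)}\,ds .
\]
The integral is at most $Ct^{3/2}\int_0^tL_s(t-s)^{-1/2}ds\le Ct^2L$. Letting
$\sigma\uparrow t$ gives $t\lambda\ge-1-CKtL$, which suffices if $KtL\le1$.

If $KtL>1$, take $\sigma=t/(2\sqrt{KtL})$. For $s\le\sigma$ we have
$h_s\le CL/t$ and $H_s\le CsL/t$, so the integral is at most
$C\sigma^2(1+\sigma L/t)$. Thus
$t\lambda\ge-t/\sigma-CKt-CK\sigma L\ge-C\sqrt{KtL}$, as required.

For $u(r,\cdot)=p_r(\cdot,y)$, the Li--Yau bounds \cite{LY} and volume comparison
allow $A=C/v_t(y)$ and give $L\le C(1+d^2/t)$. This proves (\ref{hk}). On a
compact manifold $u(t,\cdot)=\int p_{t-\eta}(\cdot,y)u(\eta,y)\,dy$. A lower
bound on $\Hess\log$ passes to positive superpositions by the Cauchy--Schwarz
inequality, and we let $\eta\to0$.\done

\bigskip\noindent{\bf F.} \underline{Sharpness.}
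Recall that $P_t\phi=\phi$ for a harmonic form on a compact manifold. Part (i)
below shows that the weight $s^{-1/2}$ in Theorem \ref{kato} cannot be replaced
by any $o(s^{-1/2})$. It also shows that lower bounds on $\cR$ do not control
$\nabla P_t\phi$. Part (ii) shows that $k-1$ is optimal in Corollary
\ref{higher}. Part (iii) shows that the term $n^{1/4}\sqrt K$ in (\ref{grad}) has
the right order. By (iv), a bound for forms in terms of $\cR^q,\cR^{q\pm1}$ must
also depend on $n$.

\begin{proposition}
In {\rm(i)} and {\rm(ii)} fix $1\le q\le n-1$.
\begin{enumerate}
\item[\rm(i)] Let $\omega\ge0$ be bounded and measurable, with $\omega(0+)=0$.
There is a sequence of metrics on the $n$-torus, with uniformly bounded harmonic
$q$-forms $\phi$, along which $\|\nabla\phi\|_\infty\to\infty$, although
$\cR\ge-o(1)$ and $\sup_x\int_0^1\omega(s)s^{-1/2}P^0_s\rho\,ds\to0$.
\item[\rm(ii)] For $k\ge2$ there is a sequence of metrics on the $n$-torus, with
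uniformly bounded harmonic $q$-forms $\phi$, along which
$\|\nabla^k\phi\|_\infty\to\infty$, although $\Rm,\dots,\nabla^{k-2}\Rm$ are
uniformly bounded.
\item[\rm(iii)] For $n\ge4$ and $K>0$ there is a bundle over $\R^n$ with $V=0$ and
$\rho\le K$, and a section with $|\phi|=1$, such that
$\|\nabla P_t\phi\|_\infty\ge\frac13(n-3)^{1/4}\sqrt K$ for all $t$.
\item[\rm(iv)] For $m\ge2$ there is a complete manifold of dimension $m^2+m$ with
$|\cR^1|,|\cR^2|\le6$, and a $1$-form with $|\phi|\le1$, such that
$\|\nabla P_t\phi\|_\infty\ge\sqrt m$ for all $t$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof.}
For (i) and (ii), give $\R^2/\mathbb Z^2$ the metric $e^{2\varphi}|dz|^2$, where
$z=x_1+ix_2$, and take the product with a flat $(n-2)$-torus. The form
$\phi=dx_1\wedge dx_3\wedge\dots\wedge dx_{q+1}$ is harmonic and
$|\phi|=e^{-\varphi}$. The Gauss curvature is $-e^{-2\varphi}\Delta_0\varphi$,
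where $\Delta_0$ is the flat Laplacian. Also
\begin{equation}\label{dz}
\nabla dz=-2\,\partial_z\varphi\;dz\otimes dz,\qquad
|\nabla^kdz|^2=2|\nabla^k\phi|^2 .
\end{equation}

(i) Let $\beta_r\le r^{-2}$ be a smooth probability density supported in a disc
of radius $r$. Put
\[
\delta_r=\int_0^\infty\omega(r^2s)s^{-1/2}\min(1,s^{-1})\,ds,\qquad
\lambda=(r+\delta_r)^{-1/2},
\]
with $\omega$ extended by zero beyond $1$. As $r\to0$ we have $\delta_r\to0$ and
$\lambda\to\infty$. Solve $-\Delta_0\varphi=\lambda r(\beta_r-1)$ with mean zero.
Then $\|\varphi\|_\infty\le C\lambda r\log(1/r)\to0$ and $\cR\ge-C\lambda r\to0$.
The flux through the boundary of the disc shows that
$\|\partial_z\varphi\|_\infty\ge\lambda/C$, so $\|\nabla\phi\|_\infty\to\infty$.
Nash's inequality bounds the heat kernel of the surface by $C/s$ for $s\le1$.
Hence $P^0_s\rho\le C\lambda r\min(r^{-2},s^{-1})$, and the integral in (i) is at
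most $C\lambda\delta_r\to0$.

(ii) Take $\varphi=\chi\,\mathrm{Re}(z^k)\log(|z|^2+r^2)$, where $\chi$ is a fixed
cut-off equal to $1$ near $0$. As $r\to0$, $\varphi$ is bounded in $C^{k-1}$.
Near $0$, $\Delta_0\varphi$ is homogeneous of degree $k-2$ in $(z,r)$ and smooth
away from $(0,0)$, so it is bounded in $C^{k-2}$. But
$\partial_z^k\varphi(0)=k!\log r$, and (\ref{dz}) shows that
$|\nabla^k\phi(0)|\to\infty$.

(iii) On $\R\times\R^{n-1}$, with coordinates $(x_1,y)$, take the trivial complex
line bundle with $\nabla=d+i\alpha(y)\,dx_1$, and $\phi=1$. Put
$\lambda=(n-3)^{1/4}\sqrt{K/2}$ and $r=2\lambda/K$. Choose a smooth $\alpha$
supported in $\{|y|\le r\}$ with $0\le\alpha\le\alpha(0)=\lambda$ and
$\rho=|\nabla\alpha|\le K$. Brownian motion $y_s$ from $0$ spends expected time
$r^2/(n-3)$ in this ball, so
\[
P_t\phi(0)=\E\exp\Big(-\frac12\int_0^t\alpha(y_s)^2ds\Big)
\ge1-\frac{\lambda^2r^2}{2(n-3)}=\frac12 .
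\]
As $P_t\phi$ does not depend on $x_1$, we get $|\nabla P_t\phi(0)|\ge\lambda/2$.

(iv) Take $\R^{m^2}\times S^m$ with metric $|dy|^2+f^2g_{S^m}$, where
$f^2=1+|y|^2/m$. On the base, $|\nabla f|^2\le1/m$, $0\le\Hess f\le1/(mf)$ and
$f\Delta_0f=m-|\nabla f|^2$. By the warped product formulae, the curvature
operator is diagonal with eigenvalues in $[-1,1]$. The Ricci curvature is
$-m\Hess f/f$ on the base and $-(1+(m-2)|\nabla f|^2)/f^2$ on the fibre. So
$|\cR^1|\le2$ and $|\cR^2|\le6$.

Let $Y$ be a coordinate function on the unit sphere $S^m$, and let $\phi=d(fY)$.
Then $|\phi|\le1$ and $\Delta(fY)=(m-1)f^{-1}|\nabla f|^2Y$. Conditioning on the
base path shows that $P^0_s$ preserves the functions $h(y)Y$ with $h\ge0$.
Therefore
\[
P^0_t(fY)=fY+\frac12\int_0^tP^0_s\Delta(fY)\,ds=f_t(y)Y,\qquad f_t\ge f,
\]
and $P_t\phi=d(f_tY)$. The sphere $\{y=0\}$ is totally geodesic. At its point
where $Y=1$, the restriction of $\nabla P_t\phi$ to the sphere is
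$-f_t(0)g_{S^m}$, which has norm at least $\sqrt m$.\done

\end{document}
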